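# The sharp Hörmander theorem in group von Neumann algebras under doubling alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Pérez, Junge and Parcet proved a Hörmander theorem for spectral multipliers $m\circ\psi$ on group von Neumann algebras. It assumes an auxiliary noncommutative metric, Gaussian bounds and a Hardy–Littlewood maximal inequality. We remove all three and assume only that the metric $\sqrt\psi$ is doubling, with dimension $D$. The group need not be amenable, and the cocycle need not be proper or finite-dimensional. Smoothness $s>D|1/p-1/2|+1/q$, measured in $L_q$, gives complete $L_p$-boundedness for $1<p<\infty$ and weak type $(1,1)$ for $p=1$. We prove that this threshold is optimal for every real $D>0$ and all $p$ and $q$.

## 1. Introduction

Let $G$ be a unimodular locally compact group with Haar measure $\mu$, left regular representation $\lambda$ and group von Neumann algebra $(\mathcal LG,\tau)$. Let $\psi$ be a continuous conditionally negative length. Thus $\psi(g)=|b(g)|^2$, where $b$ is a cocycle for an orthogonal representation $\alpha$ on a real Hilbert space, and
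$$|b(g)-b(g')|^2=\psi(g^{-1}g').$$
A bounded symbol $u$ defines the Fourier multiplier $T_u\lambda(f)=\lambda(uf)$ on $L_2(\mathcal LG)$.

For a measurable operator $x$ put $n_t(x)=\tau(1_{(t,\infty)}(|x|))$ and
$$\|x\|_{(1)}=\sup_{t>0}t\,n_t(x),\qquad \|x\|_{(p)}=\|x\|_p\quad(1<p<\infty).$$
Let $\|T\|_{(p)}$ be the least $C$ such that $\|(\mathrm{id}\otimes T)x\|_{(p)}\le C\|x\|_p$ for all $k$ and all $x\in (L_p\cap L_2)(\mathbb M_k\otimes\mathcal LG)$. This is the completely bounded norm for $p>1$, and the complete weak type $(1,1)$ constant for $p=1$.

Fix $0\ne\eta\in C_c^\infty(0,\infty)$. For $m:[0,\infty)\to\mathbb C$ continuous on $(0,\infty)$, and $s>0$, put
$$\|m\|_{q,s}=|m(0)|+\sup_{t>0}\|\eta\, m(t\,\cdot)\|_{B^s_{q,\infty}(\mathbb R)} .$$
Different cut-offs give equivalent norms. Since $W^{q,s}\subset B^s_{q,\infty}\subset W^{q,s'}$ for $s'<s$, the results below are unchanged if Sobolev norms replace Besov norms.

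### Previous results

The *standard assumptions* of González-Pérez, Junge and Parcet [GJP] ask for a symmetric element $\Xi$ of the extended positive cone of $\mathcal LG$ with the following properties. Write $e_r=1_{[0,r)}(\Xi)$, $\Phi(r)=\tau(e_r)$ and $h_t=\lambda(e^{-t\psi})$.

- **(S1)** $0<\Phi(2r)\le 2^D\Phi(r)<\infty$ for $r>0$.
- **(S2)** For some $\beta>0$, $\|h_t(1-e_r)\|_2^2\lesssim e^{-\beta r^2/t}/\Phi(\sqrt t)$ for $r\ge0$, $t>0$.
- **(S3)** The convolutions with $e_r/\Phi(r)$ satisfy completely bounded maximal inequalities on $L_p$, $p>1$.

Under these assumptions, [GJP, Theorem B] bounds $T_{m\circ\psi}$ completely on $L_p$, $1<p<\infty$, in three cases: $q=2$ and $s>(D+1)/2$; $q=\infty$ and $s>D/2$; and $q\ge2$, $s>D/2$ if the $q$-Plancherel condition
$$\|F\circ\psi\|_{L_2(G)}^2\lesssim \Phi(1/R)^{-1}\|F(R^2\cdot)\|_q^2\qquad(\operatorname{supp}F\subset[0,R^2])\tag{1.1}$$
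holds. The examples in [GJP] all come from finite-dimensional cocycles, and the authors ask whether any other cocycle satisfies (S2).

For $n$-dimensional cocycles, Junge, Mei and Parcet [JMP1, JMP2] obtained $L_p$ bounds with $s>n/2$. Cadilhac, Conde-Alonso and Parcet [CCP] proved that $T_{m\circ\psi}$ is of weak type $(1,1)$ when the cocycle is $n$-dimensional, $G$ is discrete and amenable, and $m$ satisfies Mikhlin's condition of order $\lfloor n/2\rfloor+1$.

For Schur multipliers on $\mathbb R^n$, the Hörmander–Mikhlin theorem is due to Conde-Alonso, González-Pérez, Parcet and Tablate [CGPT]. Tian [Ti] recently proved its weak type endpoint under the integer-order condition. For arbitrary $\psi$ there is a holomorphic functional calculus [JLX, Ar]. I know of no earlier finite-order theorem on group algebras that assumes only the growth of $\psi$.

### New results

A set is *$r$-separated* if distinct points are at distance at least $r$. Our hypothesis on a metric space is the usual bound on its Assouad dimension:

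**(A$_D$)** There is $\kappa$ such that every $r$-separated subset of a closed ball of radius $R\ge r$ has at most $\kappa(R/r)^D$ points.

Put $V(r)=\mu\{\psi\le r^2\}$. If $V$ is finite and $V(R)\lesssim (R/r)^DV(r)$ for $R\ge r$, then $b(G)$ satisfies (A$_D$), as one sees by comparing volumes of disjoint balls of radius $r/3$. Condition (A$_D$) also allows $V\equiv\infty$.

**Theorem 1.** *Suppose that $b(G)$ satisfies* (A$_D$). *Let $1\le p<\infty$, $1\le q\le\infty$ and*
$$s>D\Big|\frac1p-\frac12\Big|+\frac1q .$$
*Then $\|T_{m\circ\psi}\|_{(p)}\le C\|m\|_{q,s}$, where $C$ depends only on $\kappa,D,p,q,s,\eta$. In particular, if $s>D/2+1/q$, then $T_{m\circ\psi}$ is of complete weak type $(1,1)$, and its completely bounded norm on $L_p$ is $O(p^2/(p-1))$.*

**Theorem 2 (optimality).** *For every real $D>0$ there are a countable discrete group $G$ and a conditionally negative length $\psi$ with $V(r)\asymp(1+r)^D$ and the following property. If $1\le p<\infty$, $1\le q\le\infty$ and $0<s<D|1/p-1/2|+1/q$, then no inequality $\|T_{m\circ\psi}x\|_{(p)}\le C\|m\|_{q,s}\|x\|_p$ holds.*

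The case where $s$ equals the threshold is not decided here.

As in [DOS, GJP], the term $1/q$ disappears when points do not concentrate on thin shells. For $2\le q\le\infty$ consider:

**(P$_{D,q}$)** There is $\kappa$ such that, for every point $x$, every $R>0$, every integer $n\ge1$, every $R/n$-separated subset $Z$ of the open ball $B(x,R)$, and all $a_0,\dots,a_{n-1}\ge0$,
$$\sum_{z\in Z}a^2_{\lfloor n\,d(x,z)^2/R^2\rfloor}\le\kappa\,n^D\Big(\frac1n\sum_{k}a_k^q\Big)^{2/q}.$$

For $q=\infty$ the last factor is $\max a_k^2$, and the condition is equivalent to (A$_D$). For every $q$ it implies (A$_D$), by taking all $a_k=1$. It also forces $D\ge2/q$, by taking $Z=\{x\}$ and $a=(1,0,\dots,0)$.

**Theorem 3.** *If $b(G)$ satisfies* (P$_{D,q}$) *and $s>D/2$, then*
$$\|T_{m\circ\psi}\|_{(1)}\lesssim\|m\|_{q,s},\qquad \|T_{m\circ\psi}\|_{(p)}\lesssim\frac{p^2}{p-1}\|m\|_{q,s}\quad(1<p<\infty).$$

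**Proposition 4.** *Conditions* (S1) *and* (S2) *imply $V(r)\asymp1/\Phi(1/r)$, and hence* (A$_D$). *Together with* (1.1) *they imply* (P$_{D,q}$).

The norms in [GJP] use analytic cut-offs and a supremum over $t\ge0$, and they dominate ours. So Theorems 1 and 3 contain every case of [GJP, Theorem B] and add the endpoint $p=1$.

The method also gives the endpoint for finite-dimensional cocycles, with fractional smoothness and without radiality, discreteness or amenability. This settles, for symbols with both a left and a right lift, the weak type problem that [CCP] attribute to Junge.

**Theorem 5.** *Let $b:G\to\mathbb R^n$ be a cocycle and $s>n/2$. Suppose that $u(g)=m_1(b(g))=m_2(b(g^{-1}))$, where $m_1,m_2$ are continuous off the origin. Then*
$$\|T_u\|_{(1)}\lesssim |u(e)|+\max_{i=1,2}\ \sup_{t>0}\|\eta(|\cdot|)\,m_i(t\,\cdot)\|_{W^{2,s}(\mathbb R^n)} .$$

### Examples

Condition (A$_D$) is preserved when $\psi$ is replaced by a comparable length, or is pulled back along a continuous homomorphism.

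(a) On $\mathbb R$ let $\psi(\xi)=|\xi|+\sum_{k\in\mathbb Z}2^{-k}(1-\cos2^k\xi)$. Then $\psi\asymp|\xi|$, so (A$_2$) holds. The standard assumptions fail for every $\Xi$. Indeed, $h_1$ is the convolution of a Cauchy density with a probability measure, so $h_1(x)\gtrsim(1+x^2)^{-1}$. Hence $\int_{\mathbb R\setminus E}h_1^2\gtrsim L^{-3}$ whenever $|E|\le L$ and $L\ge1$. This contradicts (S1) and (S2) as $r\to\infty$.

(b) Let $G$ be finitely generated, with word growth $\asymp r^Q$, and let $0<\gamma<2$. Let $f_k$ be the function $(2^k-|\cdot|)_+$ normalized in $\ell_2(G)$. Then $\|\lambda_gf_k-f_k\|\lesssim\min(1,2^{-k}|g|)$, and this norm equals $\sqrt2$ when $|g|\ge2^{k+1}-1$. So the standard snowflake length $\sum_{k\ge0}2^{\gamma k}\|\lambda_gf_k-f_k\|^2$ is comparable to $|g|^\gamma$. Theorem 1 applies, with $D=2Q/\gamma$, to this length and to every comparable conditionally negative length.

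### Method and credit

We first prove bounds for Schur multipliers on finite sets and then transfer them.

Sections 3 and 4 pass from one scale to all scales in a doubling space, in the spirit of Carbery [Ca] and Seeger [Se]. Block-diagonal martingales were applied to Schur multipliers on trees in [GPPW]. Tian [Ti] combined them with Cuculescu's projections and adjacent Euclidean grids. Our partitions are a finite version of the adjacent systems of Hytönen and Kairema [HK].

Section 5 replaces the Gaussian bounds. Moving the points of a bounded subset of Hilbert space by $\delta$ changes the kernel $|x-y|^2$ by $O(\delta)$ in Schur multiplier norm, whatever the ambient dimension. Taylor's formula can therefore be used in the algebra of Schur multipliers.

Section 6 adapts the Følner arguments of [NR, CS, GP]. Fourier–Schur transference fails for general groups [GPPW]. Here the Følner sets come from a group of isometries of $\overline{b(G)}$.

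## 2. Preliminaries

We use the inequality $n_{t+t'}(x+y)\le n_t(x)+n_{t'}(y)$ for $t,t'\ge0$ [FK]. Splitting $t$ in proportion to $\|x_i\|_{(1)}^{1/2}$ gives
$$\Big\|\sum_i x_i\Big\|_{(1)}\le\Big(\sum_i\|x_i\|_{(1)}^{1/2}\Big)^2.\tag{2.1}$$
It also gives the *Fatou property*: if $x_i\to x$ in $L_2$, then $n_t(x)\le\liminf n_t(x_i)$, and hence $\|x\|_{(p)}\le\liminf\|x_i\|_{(p)}$.

Let $Y$ be a finite set and $K:Y\times Y\to\mathbb C$. For a semifinite von Neumann algebra $\mathcal N$, let $S_K$ be entrywise multiplication by $K$ on $\mathbb M_Y(\mathcal N)$. Let $[K]_p$ be the supremum over $\mathcal N$ of its norm on $L_p$. Define $[K]_{(p)}$ in the same way, with $\|\cdot\|_{(p)}$ on the target. The two quantities differ only for $p=1$. By compressing with projections of finite trace, it suffices to consider $\mathcal N$ with finite trace.

We use five standard facts.

- **(F1)** $\max|K|=[K]_2\le[K]_p=[K]_{p'}\le[K]_1^\vartheta[K]_2^{1-\vartheta}$, where $\vartheta=|1-2/p|$.
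- **(F2)** $[KK']_p\le[K]_p[K']_p$ for the pointwise product.
- **(F3)** If $K(x,y)=\langle v_x,w_y\rangle$ in a Hilbert space, then $[K]_1\le\max|v_x|\,\max|w_y|$.
- **(F4)** For $\pi:Y\to Y$, the kernel $K^\pi(x,y)=K(\pi x,\pi y)$ satisfies $[K^\pi]_p\le[K]_p$.
- **(F5)** If $K$ is supported on the diagonal blocks $B\times B$ of a partition, then $[K]_p=\max_B[K|_{B\times B}]_p$.

Fact (F1) is duality and interpolation. Fact (F4) follows from the embedding $e_{xy}\mapsto e_{\pi x,\pi y}\otimes e_{xy}$.

## 3. A martingale lemma

Let $\mathcal P_0,\dots,\mathcal P_n$ be partitions of a finite set $Y$, each refining the next. Write $x\sim_ky$ if $x$ and $y$ lie in the same block of $\mathcal P_k$.

**Lemma 6.** *For $1\le k\le n$, let $K_k$ be constant on $Q\times Q'$ for all $Q,Q'\in\mathcal P_{k-1}$. Suppose that $K_k(x,y)=0$ unless $x\sim_ky$ and $x\not\sim_{k-1}y$. Then, for $1\le p<\infty$,*
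$$\Big[\sum_kK_k\Big]_{(p)}\le C_p\max_k[K_k]_p .$$

*Proof.* Assume $\max_k[K_k]_p\le1$, so that $|K_k|\le1$. Work in $\mathbb M_Y(\mathcal N)$, with finite trace $\tau$. Let $e_Q$ be the diagonal projection associated with $Q\subset Y$. The maps
$$E_kA=\sum_{Q\in\mathcal P_k}e_QAe_Q$$
are trace-preserving conditional expectations onto increasing subalgebras $\mathcal N_k$. Put $S_k=S_{K_k}$ and $S=\sum S_k$. Then
$$S_kA=\sum_{Q,Q'\in\mathcal P_{k-1}}K_k(Q,Q')\,e_QAe_{Q'} .$$
So $S_k$ is an $\mathcal N_{k-1}$-bimodule map. Also $S_k=S_kE_k=E_kS_k$ and $S_kE_{k-1}=E_{k-1}S_k=0$.

*The case $p>1$.* By (F1) we may assume $p\ge2$. The noncommutative Burkholder inequality [JX, Theorem 5.1] states that, for martingale differences $d_k$,
$$\Big\|\sum d_k\Big\|_p\asymp_p\Big(\sum\|d_k\|_p^p\Big)^{1/p}+\Big\|\sum E_{k-1}(d_k^*d_k)\Big\|_{p/2}^{1/2}+\Big\|\sum E_{k-1}(d_kd_k^*)\Big\|_{p/2}^{1/2}.$$
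Take $d_k=E_kA-E_{k-1}A$. The martingale differences of $SA$ are $S_kd_k$. We have $\|S_kd_k\|_p\le\|d_k\|_p$ and
$$E_{k-1}\big((S_kd_k)^*S_kd_k\big)=\sum_{Q,Q'}|K_k(Q,Q')|^2e_{Q'}d_k^*e_Qd_ke_{Q'}\le E_{k-1}(d_k^*d_k).$$
The row term is treated in the same way. Hence $\|SA\|_p\lesssim_p\|\sum d_k\|_p\le2\|A\|_p$.

*The case $p=1$.* We follow the method of [Cu, Ra]. By linearity and (2.1) we may assume $A\ge0$. Fix $t>0$ and put $A_k=E_kA$. Define $\mathsf q_{-1}=1$ and, for $0\le k\le n$,
$$\mathsf p_k=1_{(t,\infty)}(\mathsf q_{k-1}A_k\mathsf q_{k-1}),\qquad\mathsf q_k=\mathsf q_{k-1}-\mathsf p_k .$$
These projections lie in $\mathcal N_k$. Put $\mathsf q=\mathsf q_n$, $z_k=\mathsf q_kA_k\mathsf q_k$ and $w_k=\mathsf p_kA_k\mathsf p_k$. Then
$$\mathsf q_{k-1}A_k\mathsf q_{k-1}=z_k+w_k,\qquad0\le z_k\le t,\qquad w_k\ge t\,\mathsf p_k .$$
Consequently
$$t\,\tau(1-\mathsf q)\le\sum_{k=0}^n\tau(w_k)=\tau((1-\mathsf q)A)\le\|A\|_1.$$
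The bimodule property gives $\mathsf q(SA)\mathsf q=\mathsf q(U+W)\mathsf q$, where
$$U=\sum_{k\ge1} S_k(z_k-E_{k-1}z_k),\qquad W=\sum_{k\ge1} S_kw_k .$$
Clearly $\|W\|_1\le\|A\|_1$.

Since $E_{k-1}z_k=z_{k-1}-E_{k-1}w_k$, we have $\|E_{k-1}z_k\|_2^2\ge\|z_{k-1}\|_2^2-2t\tau(w_k)$. The summands of $U$ are orthogonal, so
$$\|U\|_2^2\le\sum_{k\ge1}\big(\|z_k\|_2^2-\|E_{k-1}z_k\|_2^2\big)\le\|z_n\|_2^2+2t\sum_{k}\tau(w_k)\le2t\|A\|_1 .$$
The last step uses $\|z_n\|_2^2\le t\,\tau(\mathsf qA)$.

Finally, $SA=(1-\mathsf q)SA+\mathsf q(SA)(1-\mathsf q)+\mathsf q(U+W)\mathsf q$. Therefore
$$n_{2t}(SA)\le2\tau(1-\mathsf q)+t^{-2}\|U\|_2^2+t^{-1}\|W\|_1\le5\|A\|_1/t.\qquad\square$$

## 4. From one scale to all scales

**Proposition 7.** *Let $(Y,d)$ be a finite metric space satisfying* (A$_D$). *Let $1\le p<\infty$ and $0<\varepsilon\le1$. Let $M_j$, $j\in\mathbb Z$, be kernels, finitely many of them nonzero, with $M_j(x,y)=0$ unless $0<d(x,y)\le4^j$. Suppose that on every $B\subset Y$ of diameter at most $12\cdot4^j$,*
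$$[M_j]_p\le\Lambda,\qquad[M_j^\pi-M_j]_p\le\Lambda\delta^\varepsilon\tag{4.1}$$
*whenever $0<\delta\le1$ and $\pi:B\to B$ moves points by at most $\delta4^j$. Then*
$$\Big[\sum_jM_j\Big]_{(p)}\le C(\kappa,D,p,\varepsilon)\,\Lambda .$$

*Proof.* **Step 1: a partition of unity.** Let $Z_j$ be a maximal $4^j$-separated subset of $Y$. A closed ball of radius $9\cdot4^j$ contains at most $N=\lfloor9^D\kappa\rfloor$ points of $Z_j$. Greedy colouring therefore splits $Z_j$ into sets $Z_j^1,\dots,Z_j^N$, in each of which distinct points are more than $9\cdot4^j$ apart. Put
$$\varphi_j^c(x)=\big(2-4^{-j}d(x,Z_j^c)\big)_+,\qquad w_j^c=\varphi_j^c\Big/\sum_{c'}\varphi_j^{c'},$$
with $\varphi_j^c=0$ if $Z_j^c$ is empty. The denominator is at least $1$, by maximality of $Z_j$. So $0\le w_j^c\le1$, $\sum_cw_j^c=1$, and $w_j^c$ has Lipschitz constant at most $(N+1)4^{-j}$.

By the triangle inequality or (2.1), it suffices to fix $c$ and bound $\sum_jL_j$, where
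$$L_j(x,y)=w_j^c(x)M_j(x,y).$$
If $L_j(x,y)\ne0$, then $x$ and $y$ lie in a common closed ball $\bar B(z,3\cdot4^j)$ with $z\in Z_j^c$.

**Step 2: nested partitions.** We construct partitions $\mathcal P_j$, each refining the next, with two properties:

- every block of $\mathcal P_j$ has diameter at most $12\cdot4^j$;
- each ball $\bar B(z,3\cdot4^j)$, $z\in Z_j^c$, lies in one block of $\mathcal P_j$.

For all sufficiently negative $j$, take singletons. Suppose $\mathcal P_{j-1}$ is given. Its blocks have diameter at most $3\cdot4^j$, so none of them meets two of the balls $\bar B(z,3\cdot4^j)$. For each $z\in Z_j^c$, merge the blocks that meet $\bar B(z,3\cdot4^j)$, and leave the remaining blocks unchanged. A merged block lies in $\bar B(z,6\cdot4^j)$, so both properties hold.

In particular, $L_j(x,y)=0$ unless $x\sim_jy$.

**Step 3: telescoping.** Choose one point in each block of $\mathcal P_k$, and let $\pi_k$ send the block to that point. Put $L_{j,1}=0$ and, for $l\ge2$,
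$$L_{j,l}=L_j^{\pi_{j-l}},\qquad K_{j,l}=L_{j,l}-L_{j,l-1}.$$
Since $\pi_k$ is the identity for very negative $k$, we have $L_j=\sum_{l\ge2}K_{j,l}$, a finite sum.

The kernel $K_{j,l}$ is constant on products of blocks of $\mathcal P_{j-l}$. It vanishes unless $x\sim_jy$, because the maps $\pi_k$ with $k\le j$ preserve the blocks of $\mathcal P_j$. It vanishes if $x\sim_{j-l}y$, because $L_j$ vanishes on the diagonal.

On a block of $\mathcal P_j$, the map $\pi=\pi_{j-l}$ moves points by at most $\delta4^j$, where $\delta=12\cdot4^{-l}<1$. Write
$$L_j^\pi-L_j=w_j^c(\pi x)\,(M_j^\pi-M_j)+\big(w_j^c(\pi x)-w_j^c(x)\big)M_j .$$
By (4.1) and (F5), $[L_{j,l}-L_j]_p\le\Lambda\delta^\varepsilon+(N+1)\Lambda\delta$ and $[L_j]_p\le\Lambda$. Hence
$$[K_{j,l}]_p\lesssim\Lambda4^{-\varepsilon l}\qquad(l\ge2).$$

**Step 4: summation.** Fix $l\ge2$ and $0\le r<l$. Lemma 6 applies to the partitions $(\mathcal P_{r+kl})_k$ and the kernels $(K_{r+kl,l})_k$. It gives
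$$\Big[\sum_{j\equiv r\ (\mathrm{mod}\ l)}K_{j,l}\Big]_{(p)}\lesssim\Lambda4^{-\varepsilon l}.$$
Sum over $r$ and $l$, using the triangle inequality if $p>1$ and (2.1) if $p=1$. The resulting series converge because $\sum_ll\,2^{-\varepsilon l}<\infty$. $\square$

## 5. One scale in Hilbert space

Let $\mathcal E_n^q$ be the space of $F\in L_q(\mathbb R)$ whose Fourier transform is supported in $[-n,n]$. Such functions are entire, and Bernstein's inequality gives $\|F^{(k)}\|_q\le n^k\|F\|_q$. Write $K_F(x,y)=F(|x-y|^2)$.

**Lemma 8.** *Let $X$ be a subset of a real Hilbert space satisfying* (P$_{D,q}$). *Let $B\subset X$ be finite, of diameter at most $12$, and let $\pi:B\to B$ move points by at most $\delta$. If $n\ge1$ is an integer and $F\in\mathcal E_n^q$, then on $B$*
$$[K_F]_1\lesssim n^{D/2}\|F\|_q,\qquad[K_F^\pi-K_F]_1\lesssim\min(1,n\delta)\,n^{D/2}\|F\|_q .\tag{5.1}$$
*If $q=\infty$, the same bounds hold for $[\,\cdot\,]_p$ with $n^{D|1/p-1/2|}$ in place of $n^{D/2}$. The constants depend only on $\kappa$ and $D$.*

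*Proof.* Translate so that $0\in B$. Then $|x|\le12$ on $B$.

**Perturbing the squared distance.** Let $\pi_1,\pi_2:B\to B$ move points by at most $\delta$, and put $\Delta(x,y)=|\pi_1x-\pi_2y|^2-|x-y|^2$. Then
$$\Delta=(|\pi_1x|^2-|x|^2)+(|\pi_2y|^2-|y|^2)-2\langle\pi_1x-x,\pi_2y\rangle-2\langle x,\pi_2y-y\rangle .$$
By (F3), each of the four terms has norm at most $24\delta$. Thus
$$[\Delta]_1\le96\,\delta.\tag{5.2}$$

**Sampling on a net.** Let $Z$ be a maximal $1/n$-separated subset of $B$. Choose $\zeta:B\to Z$ moving points by at most $1/n$. For $0\le k<13n$ put
$$I_k=[13k/n,\,13(k+1)/n),\qquad a_k=\sup_{I_k}|F|.$$
The fundamental theorem of calculus and Hölder's inequality give
$$a_k\le|I_k|^{-1/q}\big(\|F\|_{L_q(I_k)}+|I_k|\,\|F'\|_{L_q(I_k)}\big).$$
By Bernstein's inequality, $\big(\frac1{13n}\sum a_k^q\big)^{1/q}\le14\|F\|_q$. Apply (P$_{D,q}$) with $R=13$ and with $13n$ in place of $n$. For every $x\in B$ we obtain
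$$\sum_{z\in Z}\big|F(|x-z|^2)\big|^2\lesssim n^D\|F\|_q^2 .$$
Now $F(|x-\zeta y|^2)$ is the inner product in $\ell_2(Z)$ of the vector $(F(|x-z|^2))_z$ with the basis vector at $\zeta y$. So (F3) gives
$$\big[F(|x-\zeta y|^2)\big]_1\le Cn^{D/2}\|F\|_q.\tag{5.3}$$

**Taylor expansion.** Put $\Delta=|x-\zeta y|^2-|x-y|^2$. Since $F$ is entire,
$$K_F(x,y)=\sum_{k\ge0}\frac{(-\Delta(x,y))^k}{k!}\,F^{(k)}(|x-\zeta y|^2).$$
Apply (5.3) to $F^{(k)}\in\mathcal E_n^q$, and use (F2) and (5.2):
$$[K_F]_1\le Cn^{D/2}\sum_{k\ge0}\frac{(96/n)^k\,n^k}{k!}\|F\|_q=Ce^{96}n^{D/2}\|F\|_q .$$
This is the first bound in (5.1).

For the second, put $\Delta=|\pi x-\pi y|^2-|x-y|^2$. Then
$$K_F^\pi-K_F=\sum_{k\ge1}\frac{\Delta^k}{k!}K_{F^{(k)}} .$$
By the first bound, its norm is $\lesssim(e^{96n\delta}-1)n^{D/2}\|F\|_q$. This suffices when $n\delta\le1$. When $n\delta>1$, use (F4) and the first bound.

Finally let $q=\infty$. Then $\max|K_F|\le\|F\|_\infty$, and the mean value theorem gives $\max|K_F^\pi-K_F|\lesssim\min(1,n\delta)\|F\|_\infty$. Combine these bounds with (5.1) by (F1). $\square$

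## 6. Transference without amenability of $G$

**Proposition 9.** *Suppose that $X_0=b(G)$ satisfies* (A$_D$). *Let $u(g^{-1}g')=M(b(g),b(g'))$ for all $g,g'\in G$, where $M$ is bounded and uniformly continuous on $X_0\times X_0$. Then, for $1\le p<\infty$,*
$$\|T_u\|_{(p)}\le C_M:=\sup\big\{[M|_{Y\times Y}]_{(p)}:Y\subset X_0\text{ finite}\big\}.$$

*Proof.* Fix a matrix size $k$, and write $\tau$ also for the trace of $\mathbb M_k\otimes\mathcal LG$. Every element of $L_2\cap L_\infty$ is the $L_2$-limit of a uniformly bounded sequence in $\lambda(C_c(G;\mathbb M_k))$. This is the Kaplansky density theorem for Hilbert algebras [Ta, Chapter VI]. Every element of $L_1\cap L_\infty$ is a product of two elements of $L_2\cap L_\infty$. It follows that the operators
$$x=\lambda(f)\in L_1,\qquad f\in C_c(G;\mathbb M_k),$$
are dense in $L_p\cap L_2$. By the Fatou property it suffices to treat such an $x$.

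Put $y=\lambda(uf)$, and note that $uf$ is continuous. Passing to an open subgroup containing $\operatorname{supp}f$, we may assume that $G$ is $\sigma$-compact.

**Step 1: Følner sets.** The closure $X$ of $X_0$ satisfies (A$_D$) with a larger constant, so its closed balls are compact. Its isometry group, with the topology of pointwise convergence, is therefore locally compact and second countable, and the sets $\{h:|h(0)|\le R\}$ are compact [CH, §5.B].

The formula $\theta(g)\xi=\alpha_g\xi+b(g)$ defines a continuous homomorphism from $G$ into this group. Let $H$ be the closure of $\theta(G)$. The function $\ell(h)=|h(0)|$ on $H$ is symmetric and subadditive. Put $B_R=\{h\in H:\ell(h)\le R\}$.

By (A$_D$), for $R\ge1$ the set $B_R$ is covered by $O(R^D)$ left translates of $B_1$. By symmetry it is covered by as many right translates. So a right Haar measure $\nu$ on $H$ satisfies $\nu(B_R)=O(R^D)$. Hence for every $i\ge1$ there is $R_i\ge1$ with
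$$\nu(B_{R_i+i})\le(1+1/i)\,\nu(B_{R_i}),$$
since otherwise the growth would be exponential. With $F_i=B_{R_i}$ we get
$$\nu(F_ih\setminus F_i)\le\nu(F_i)/i\qquad\text{whenever }\ell(h)\le i.\tag{6.1}$$

The kernel $M$ extends to a uniformly continuous $H$-invariant kernel on $X\times X$. In particular,
$$u(g)=M\big(h(0),h\theta(g)(0)\big)\qquad(h\in H,\ g\in G).\tag{6.2}$$

**Step 2: a crossed product.** Let $G$ act on $L_\infty(H,\nu)$ by $(g\cdot a)(h)=a(h\theta(g))$. The algebra
$$\mathcal R=\mathbb M_k\otimes\big(L_\infty(H)\rtimes G\big)$$
contains $L_\infty(H)$ and $\mathbb M_k\otimes\mathcal LG$. Since $\nu$ is invariant and $G$ is unimodular, the dual weight is a trace $\tau_{\mathcal R}$. It satisfies the Plancherel formula
$$\Big\|\int_G\phi(\cdot,g)\lambda_g\,d\mu(g)\Big\|_{L_2(\mathcal R)}^2=\int_G\int_H\|\phi(h,g)\|_2^2\,d\nu(h)\,d\mu(g);\tag{6.3}$$
see [Ta, §X.1]. For $a,a'\in L_\infty(H)$, the element $a\lambda(f)a'$ corresponds to $\phi(h,g)=a(h)\,a'(h\theta(g))\,f(g)$.

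Let $F=F_i$ and $P=1_F$. By (6.3) and the approximation above,
$$\|Pz\|_{L_2(\mathcal R)}=\|zP\|_{L_2(\mathcal R)}=\nu(F)^{1/2}\|z\|_2\tag{6.4}$$
for all $z\in(L_2\cap L_\infty)(\mathbb M_k\otimes\mathcal LG)$. By factorization, the map $z\mapsto PzP$ has norm at most $\nu(F)$ between the $L_1$ spaces. It is contractive in operator norm. Interpolation gives
$$\|PxP\|_{L_p(\mathcal R)}\le\nu(F)^{1/p}\|x\|_p.\tag{6.5}$$

**Step 3: discretization.** Given $\delta>0$, choose distinct points $\xi_1,\dots,\xi_n\in X_0$ and a Borel partition $F=\bigsqcup\Omega_a$ such that $|h(0)-\xi_a|\le\delta$ for $h\in\Omega_a$. Put $P_a=1_{\Omega_a}$. The map $z\mapsto(P_azP_{a'})_{a,a'}$ is a trace-preserving $*$-homomorphism from $P\mathcal RP$ into $\mathbb M_n(\mathcal R)$. Therefore
$$y_\delta=\sum_{a,a'}M(\xi_a,\xi_{a'})P_axP_{a'}$$
satisfies $\|y_\delta\|_{(p)}\le C_M\|PxP\|_p$.

By (6.2), (6.3) and uniform continuity, $y_\delta\to PyP$ in $L_2(\mathcal R)$ as $\delta\to0$. The Fatou property and (6.5) give
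$$\|PyP\|_{(p)}\le C_M\,\nu(F)^{1/p}\|x\|_p.\tag{6.6}$$

**Step 4: the limit $i\to\infty$.** For $z\in\{y,y^*\}$, formulas (6.1) and (6.3) give $\|(1-P)zP\|_2^2=o(\nu(F))$. Let $z_1,\dots,z_n\in\{y,y^*\}$ with $n\ge2$. Then
$$Pz_1\cdots z_nP-Pz_1Pz_2\cdots Pz_nP=\sum_{a=1}^{n-1}Pz_1\cdots z_a(1-P)z_{a+1}P\cdots Pz_nP .$$
The $a$-th summand has $L_1$-norm at most
$$\|Pz_1\|_2\,\|y\|_\infty^{n-2}\,\|(1-P)z_{a+1}P\|_2=o(\nu(F)).$$
By (6.4), $\tau_{\mathcal R}(P|y|^{2r}P)=\nu(F)\tau(|y|^{2r})$. Hence
$$\nu(F)^{-1}\tau_{\mathcal R}(|PyP|^{2r})\longrightarrow\tau(|y|^{2r})\qquad(r=1,2,\dots).$$
By the Weierstrass theorem, the same convergence holds with the function $v\mapsto v^{2r}$ replaced by $v\mapsto v^2\chi(v)$, for any continuous $\chi$ on $[0,\|y\|_\infty]$. For $t>0$, the function $1_{(t,\infty)}$ is an increasing limit of nonnegative functions of this form. Thus
$$n_t(y)\le\liminf_i\nu(F)^{-1}n_t(PyP).$$
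Together with (6.6), this gives $\|y\|_{(p)}\le C_M\|x\|_p$. For $p>1$ we use here $\|y\|_p^p=p\int_0^\infty t^{p-1}n_t(y)\,dt$ and Fatou's lemma. $\square$

## 7. Proofs of Theorems 1, 3 and 5

Fix $0\le\varphi\in C_c^\infty(0,1)$ with $\sum_{j\in\mathbb Z}\varphi(16^{-j}t)=1$ for $t>0$.

*Proof of Theorems 1 and 3.* Since $B^s_{q,\infty}\subset B^{s-1/q}_{\infty,\infty}$, it suffices to prove Theorem 1 for $q=\infty$. We treat two cases together:

- $q=\infty$, $1\le p<\infty$ and $s_0=D|1/p-1/2|$;
- (P$_{D,q}$) holds, $p=1$ and $s_0=D/2$.

In both cases $s>s_0\ge1/q$. Subtracting a constant from $m$, we may assume $m(0)=0$. Put
$$F_j(t)=\varphi(t)\,m(16^jt),\qquad M_j(x,y)=F_j(16^{-j}|x-y|^2).$$
Then $M_j$ vanishes unless $0<|x-y|\le4^j$. The Littlewood–Paley decomposition gives
$$F_j=\sum_{l\ge0}F_{j,l},\qquad F_{j,l}\in\mathcal E^q_{2^{l+1}},\qquad\|F_{j,l}\|_q\lesssim2^{-ls}\|m\|_{q,s}.$$
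The series converges uniformly because $s>1/q$.

Choose $0<\varepsilon<\min(1,s-s_0)$. Condition (P$_{D,q}$) is dilation invariant, so Lemma 8 applies to $4^{-j}b(G)$. Let $B\subset b(G)$ be finite, and let $B,\pi,\delta$ be as in Proposition 7. Then, on $B$,
$$[M_j]_p\lesssim\sum_l2^{l(s_0-s)}\|m\|_{q,s}\lesssim\|m\|_{q,s}$$
and
$$[M_j^\pi-M_j]_p\lesssim\sum_l(2^l\delta)^\varepsilon2^{l(s_0-s)}\|m\|_{q,s}\lesssim\delta^\varepsilon\|m\|_{q,s}.$$
Proposition 7 now bounds $\sum_{|j|\le J}M_j$ on all finite subsets of $b(G)$, uniformly in $J$. This kernel is bounded and uniformly continuous. Proposition 9 gives
$$\|T_{u_J}\|_{(p)}\lesssim\|m\|_{q,s},\qquad u_J=m(\psi)\sum_{|j|\le J}\varphi(16^{-j}\psi).$$
The symbols $u_J$ converge boundedly and pointwise to $m\circ\psi$. So $T_{u_J}\to T_{m\circ\psi}$ strongly on $L_2$, and the Fatou property gives the bound for $T_{m\circ\psi}$.

The constant $O(p^2/(p-1))$ follows from the weak type and $L_2$ bounds in the usual way. Marcinkiewicz interpolation gives $O(1/(p-1))$ for $1<p\le3/2$. Duality covers $p\ge3$, and complex interpolation covers the remaining range. $\square$

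The group was used only in the transference step. So the same estimates hold for the Schur multiplier $m(|x-y|^2)$, uniformly on the finite subsets of any subset of Hilbert space that satisfies (A$_D$) or (P$_{D,q}$).

*Proof of Theorem 5.* Let $\Lambda$ be the right-hand side of the asserted inequality. We may assume $u(e)=0$. Subsets of $\mathbb R^n$ satisfy (A$_n$). The cocycle law gives
$$u(g^{-1}g')=m_1\big(\alpha_g^{-1}(b(g')-b(g))\big)=m_2\big(\alpha_{g'}^{-1}(b(g)-b(g'))\big).$$
The first expression depends on $g'$ only through $b(g')$. The second depends on $g$ only through $b(g)$. Hence $u(g^{-1}g')=M(b(g),b(g'))$ for some kernel $M$.

Put $M_j=\varphi(16^{-j}|x-y|^2)M$ and rescale $\mathbb R^n$ by $4^{-j}$. The $W^{2,s}$ norm is invariant under Euclidean isometries, so
$$M_j(x,y)=f_x(y)=\tilde f_y(x),\qquad\|f_x\|_{W^{2,s}}+\|\tilde f_y\|_{W^{2,s}}\lesssim\Lambda .$$
Let $0<\varepsilon<\min(1,s-n/2)$. By the Sobolev embedding, the evaluation map $y\mapsto\mathrm{ev}_y$ is bounded and $\varepsilon$-Hölder from $\mathbb R^n$ to the Hilbert space $(W^{2,s})^*$. We have $M_j(x,y)=\mathrm{ev}_y(f_x)$ and
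$$M_j^\pi(x,y)-M_j(x,y)=(\mathrm{ev}_{\pi y}-\mathrm{ev}_y)(f_{\pi x})+(\mathrm{ev}_{\pi x}-\mathrm{ev}_x)(\tilde f_y).$$
By (F3), condition (4.1) holds for $p=1$ with constant $O(\Lambda)$. The same Hölder bounds show that $M_j$ is uniformly continuous. Apply Propositions 7 and 9, and let $J\to\infty$ as before. $\square$

## 8. Proof of Theorem 2

The example is built from pairs of Cantor sets whose scales run in opposite directions. Put $\rho=2^{-1/D}$.

**The group.** For $k\ge1$, let $e_0,\dots,e_k$ be the standard basis of $\mathbb R^{k+1}$. Let $\Gamma_k$ be the group generated by the sign changes of $e_1,\dots,e_k$ and by the involution
$$\sigma e_0=-e_0,\qquad\sigma e_j=e_{k+1-j}\quad(1\le j\le k).$$
It has order $2^{k+1}$. Put
$$v=e_0+\sum_{j=1}^k\rho^je_j,\qquad\psi_k(g)=|gv-v|^2 .$$
Let $N_k=\sum_{j=1}^k(j+1)$ and $R_k=\rho^{-N_k}$. Define
$$G=\bigoplus_{k\ge1}\Gamma_k,\qquad\psi(g)=\sum_kR_k^2\,\psi_k(g_k).$$
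This is a conditionally negative length.

**Growth.** For $0\le a\le k$, let $U_a\subset\Gamma_k$ be the group of sign changes of the last $a$ coordinates. Put $U_{k+1}=\Gamma_k$. For $g\in U_a\setminus U_{a-1}$, $1\le a\le k+1$,
$$4\rho^{2(k+1-a)}\le\psi_k(g)\le\frac{4\rho^{2(k+1-a)}}{1-\rho^2}.$$
The subgroups $W_{N_{k-1}+a}=\Gamma_1\times\dots\times\Gamma_{k-1}\times U_a$ form an increasing chain that exhausts $G$, and $|W_n|=2^n$.

Let $g\in W_n\setminus W_{n-1}$, where $n=N_{k-1}+a$. The $k$-th term of $\psi(g)$ is comparable to $\rho^{-2n}$, and the earlier terms sum to $O(\rho^{-2N_{k-1}})$. So $\psi(g)^{1/2}\asymp2^{n/D}$. This proves $V(r)\asymp(1+r)^D$.

**The multipliers.** For the sign change $\epsilon=(\epsilon_1,\dots,\epsilon_k)\in\{\pm1\}^k$ we have $\langle\epsilon\sigma v,v\rangle=-1+\rho^{k+1}\sum_j\epsilon_j$. Thus
$$\psi_k(\epsilon\sigma)=c_k-\delta_k\sum_j\epsilon_j,\qquad c_k=2|v|^2+2,\qquad\delta_k=2\rho^{k+1}.$$
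Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Define $m_k$ by
$$m_k(R_k^2t)=F_k(t)=\exp\Big(\frac{i\pi(c_k-t)}{4\delta_k}\Big)\,\chi\Big(\frac{c_k-t}{k\delta_k}\Big).$$
For large $k$, the functions $F_k$ are supported in one fixed compact subset of $(0,\infty)$. For each integer $r\ge0$ they satisfy $\|F_k^{(r)}\|_q\lesssim_r\delta_k^{-r}(k\delta_k)^{1/q}$. By interpolation and dilation invariance,
$$\|m_k\|_{q,s}\lesssim k^{1/q}\,\delta_k^{1/q-s}.$$

**The test elements.** Let $s_j\in\Gamma_k$ change the sign of $e_j$ only, and put
$$x_k=2^{-k}\sum_\epsilon\lambda(\epsilon\sigma)=\Big(\prod_{j=1}^k\frac{1+\lambda(s_j)}2\Big)\lambda(\sigma).$$
This is a projection of trace $2^{-k}$ times a unitary, so $\|x_k\|_p=2^{-k/p}$. Since $m_k(\psi(\epsilon\sigma))=\prod_je^{i\pi\epsilon_j/4}$,
$$T_{m_k\circ\psi}\,x_k=\Big(\prod_{j=1}^k\frac{e^{i\pi/4}+e^{-i\pi/4}\lambda(s_j)}2\Big)\lambda(\sigma).$$
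Each factor in the product is $2^{-1/2}$ times a unitary. Hence $\|T_{m_k\circ\psi}x_k\|_{(p)}=2^{-k/2}$, also for $p=1$. As $2^k\asymp\delta_k^{-D}$,
$$\frac{\|T_{m_k\circ\psi}x_k\|_{(p)}}{\|m_k\|_{q,s}\,\|x_k\|_p}\gtrsim k^{-1/q}\,\delta_k^{\,s-1/q-D(1/p-1/2)}.$$
For $1\le p\le2$ and $s$ below the threshold, this tends to infinity. For $p>2$ use duality: $T_{m\circ\psi}$ has the same norm on $L_p$ and $L_{p'}$, because $\psi$ is symmetric. $\square$

**Remark.** An upper bound on $V$ alone cannot replace (A$_D$). If $R_k$ is replaced by $R_k^L$ with $L>1$, then $V(r)\lesssim(1+r)^{D/(L-1)}$, while the lower bound on $s$ is unchanged.

## 9. Proof of Proposition 4

We adapt the classical argument that derives an on-diagonal lower bound from Gaussian upper bounds.

**The heat kernel.** Taking $r=0$ in (S2) gives $\|h_t\|_2^2\lesssim1/\Phi(\sqrt t)$. Let $Q_k=e_{2^k\sqrt t}$ for $k\ge0$. By (S2), $h_tQ_k\to h_t$ in $L_2$. By (S1), (S2) and the Cauchy–Schwarz inequality,
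$$\|h_t(Q_{k+1}-Q_k)\|_1\le\|h_t(1-Q_k)\|_2\,\tau(Q_{k+1})^{1/2}\lesssim e^{-\beta4^k/2}\,2^{kD/2}.$$
So $h_t\in L_1$, and $\|h_t(1-Q_{k_0})\|_1\le1/2$ for some $k_0$ independent of $t$. On the other hand, $\|h_t\|_1\ge\|e^{-t\psi}\|_\infty=1$. Therefore
$$\tfrac12\le\|h_tQ_{k_0}\|_1\le\|h_t\|_2\,\Phi(2^{k_0}\sqrt t)^{1/2}.$$
We conclude that
$$\int_Ge^{-2t\psi}\,d\mu=\|h_t\|_2^2\asymp1/\Phi(\sqrt t).\tag{9.1}$$

**The volume.** Taking $t=r^{-2}$ in (9.1) gives $V(r)\lesssim1/\Phi(1/r)$. It follows that
$$\int_{\psi>4^k/t}e^{-2t\psi}\,d\mu\le\sum_{j\ge k}e^{-2\cdot4^j}V(2^{j+1}/\sqrt t)\lesssim\frac1{\Phi(\sqrt t)}\sum_{j\ge k}e^{-2\cdot4^j}2^{jD}.$$
For a sufficiently large fixed $k$, this is at most half of the integral in (9.1). Hence $V(2^k/\sqrt t)\gtrsim1/\Phi(\sqrt t)$. By (S1), $V(r)\asymp1/\Phi(1/r)$. In particular $V(R)\lesssim(R/r)^DV(r)$ for $R\ge r$, so (A$_D$) holds.

**The Plancherel condition.** Assume (1.1), and use the left-invariant pseudometric $\psi(g^{-1}g')^{1/2}$ on $G$. It suffices to check (P$_{D,q}$) at the identity. Let $Z\subset\{\psi<R^2\}$ be $R/n$-separated. For $t\ge0$ put
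$$F(t)=\Big(\sum_{k=0}^{n-1}a_k^2\,1_{[k-1,k+2)}(nt/R^2)\Big)^{1/2}.$$
Then $\operatorname{supp}F\subset[0,2R^2]$ and $\|F(2R^2\cdot)\|_q\lesssim(\frac1n\sum a_k^q)^{1/q}$.

The closed balls of radius $R/(3n)$ about the points $z\in Z$ are disjoint. On the ball about $z$ we have $|\psi-\psi(z)|\le R^2/n$, and hence $F\circ\psi\ge a_{\lfloor n\psi(z)/R^2\rfloor}$. By (1.1) and the volume estimate,
$$V\Big(\frac R{3n}\Big)\sum_{z\in Z}a^2_{\lfloor n\psi(z)/R^2\rfloor}\le\|F\circ\psi\|_{L_2(G)}^2\lesssim V(\sqrt2R)\Big(\frac1n\sum_ka_k^q\Big)^{2/q}.$$
Since $V(\sqrt2R)\lesssim n^DV(R/(3n))$, this is (P$_{D,q}$). $\square$
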